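\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cc}{\mathscr{C}_c^\infty}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\BT}{\mathrm{Cap}_{BT,m}}
\newcommand{\Ct}{\mathrm{Cap}^0_\theta}
\newcommand{\Cs}{\mathrm{C}_{\sharp,m}}
\newcommand{\eps}{\varepsilon}

\title[An exact capacity formula]{An exact Dirichlet form formula for the Bedford--Taylor capacity of $m$-subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded open set with an $m$-subharmonic exhaustion function. We prove that the Bedford--Taylor capacity of every Borel subset of $\Omega$ equals the supremum of its Dirichlet capacities with respect to the currents
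\[
\theta=dd^cu_1\wedge\dots\wedge dd^cu_{m-1}\wedge(dd^c|z|^2)^{n-m},
\]
where the $u_j$ are $m$-subharmonic and $-1\le u_j\le0$. The previously known comparison was local and had exponent $1/m$.

As applications, we extend the hitting probability formula of Fukushima--Okada and Kang--Lee--Li to all such open sets, and their characterization of $m$-polar sets to all bounded open sets. We also show that the capacity formula fails for general open sets, that no countable family of currents suffices, and that under the continuum hypothesis the formula fails for some non-Borel set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded open set. A closed positive $(n-1,n-1)$-current $\theta$ on $\Omega$ gives rise to the symmetric form
\[
\cE^\theta(\varphi,\psi):=\int_\Omega d\varphi\wedge d^c\psi\wedge\theta,\qquad\varphi,\psi\in\Cc(\Omega),
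\]
and hence to a linear potential theory. Okada \cite{Ok82} and Fukushima and Okada \cite{FO84,FO87} found that these linear theories, taken together, recover much of the nonlinear theory of Bedford and Taylor \cite{BT82}. In particular, they detect pluripolar sets. Vigny \cite{Vi07} and Nguyen \cite{Ng26} applied this idea to complex Sobolev spaces, and Kang, Lee and Li \cite{KLL} recently carried it over to $m$-subharmonic functions. In this paper we show that the linear theories determine the exact value of the nonlinear capacity.

We first describe the setting. Let $2\le m\le n$, the case $m=1$ being classical. Put $\omega:=dd^c|z|^2$ and
\[
H(u):=(dd^cu)^m\wedge\omega^{n-m},\qquad
\theta[u_1,\dots,u_{m-1}]:=dd^cu_1\wedge\dots\wedge dd^cu_{m-1}\wedge\omega^{n-m}.
\]
We call the $u_j$ the potentials of the latter current. Following \cite{KLL}, $SH_m^+(\Omega)$ consists of the functions $v+\delta|z|^2$ with $v\in SH_m(\Omega)$ bounded and $\delta>0$, and $\cM_m^+(\Omega)$ consists of the currents with potentials in $SH_m^+(\Omega)$. We also need the normalized families
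\begin{align*}
\cN_m(\Omega)&:=\{\theta[u_1,\dots,u_{m-1}]:u_j\in SH_m(\Omega),\ -1\le u_j\le0\},\\
\cN_m^+(\Omega)&:=\{\theta[u_1,\dots,u_{m-1}]:u_j\in SH^+_m(\Omega),\ -1\le u_j\le0\}.
\end{align*}
The two capacities to be compared are
\begin{align*}
\BT(E,\Omega)&:=\sup\Big\{\int_EH(u):u\in SH_m(\Omega),\ -1\le u\le0\Big\}&&(E\text{ Borel}),\\
\Ct(K,\Omega)&:=\inf\{\cE^\theta(\varphi,\varphi):\varphi\in\Cc(\Omega),\ \varphi\ge1\text{ on }K\}&&(K\text{ compact}).
\end{align*}
The second is extended to open sets by inner approximation, and then to all sets by outer approximation. For $\theta\in\cM_m^+(\Omega)$ it is comparable to the capacity $\mathrm{Cap}_\theta$ of \cite{KLL}, whose definition has an additional $L^2$ term.

The best comparison known to us is \cite[Lemma 5.10]{KLL}, which generalizes \cite[Lemma 7.8]{Ng26}. On a strictly $m$-pseudoconvex domain it reads
\begin{equation}\label{eq:old}
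\BT(K,\Omega)\le8\,\mathrm{Cap}_{\theta_K}(K),\qquad
\mathrm{Cap}_\theta(G)\le C\,\BT(G,\Omega)^{1/m}.
\end{equation}
Here $\theta_K$ is built from the extremal function of the compact set $K$, the open set $G$ lies in a fixed relatively compact subset of $\Omega$, and $C$ depends on that subset and on bounds for the potentials. These inequalities give the characterization of $m$-polar sets by Dirichlet capacities in \cite[Theorem 1.7]{KLL}. For the related capacity of the complex Sobolev space, the exponent $1/n$ is optimal \cite[Theorem 1.1]{Ng26}.

Our first objective is to replace \eqref{eq:old} by an identity. We call $\Omega$ \emph{$m$-pseudoconvex} if there is $\psi\in SH_m(\Omega)$ with $\{\psi<c\}\Subset\Omega$ for all $c\in\R$. No boundary regularity is assumed. All bounded pseudoconvex open sets and all bounded $m$-hyperconvex domains, in particular the strictly $m$-pseudoconvex ones, have this property. We write $u_{E,\Omega,m}$ for the supremum of all $u\in SH_m(\Omega)$ with $u\le0$ and $u|_E\le-1$.

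\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$ be a bounded $m$-pseudoconvex open set. For every Borel set $E\subset\Omega$,
\[
\BT(E,\Omega)=\sup_{\theta\in\cN_m(\Omega)}\Ct(E,\Omega)=\sup_{\theta\in\cN_m^+(\Omega)}\Ct(E,\Omega).
\]
If $E$ is compact and $h=u^*_{E,\Omega,m}$, the first supremum is attained at $\theta[h,\dots,h]$.
\end{theorem}

To our knowledge this is new also for plurisubharmonic functions. The difficult half is the inequality $\Ct\le\BT$, and its proof has two steps. For smooth potentials we show that raising a potential away from a compact set increases the capacity of that set. The sign comes from G\aa rding's hyperbolicity, and it is opposite to the sign in \cite[Theorem 1.2]{KLL}, where energies of $m$-subharmonic functions are compared. Passing to bounded potentials is not a formal limit, since the capacity of a compact set is a priori only upper semicontinuous in $\theta$. We obtain the missing lower semicontinuity by approximating test functions with solutions of Hessian equations.

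Our second objective is to apply Theorem \ref{thm:main} to diffusions and to $m$-polar sets. For $\theta\in\cM_m^+(\Omega)$, let $P_z^\theta$ be the law of the conformal diffusion associated with $\cE^\theta$ on $L^2(\Omega)$, and let $\sigma_E$ be the hitting time of $E$. Put $\Cs(E):=-\int_\Omega u^*_{E,\Omega,m}\,dV$. The formula below was proved on strictly $m$-pseudoconvex domains in \cite[Theorem 1.6]{KLL}, extending \cite[Theorem 6.5]{FO87}.

\begin{theorem}\label{thm:hit}
Let $\Omega\subset\C^n$ be a bounded $m$-pseudoconvex open set. For every Borel set $E\subset\Omega$,
\[
\Cs(E)=\sup_{\theta\in\cM_m^+(\Omega)}\int_\Omega P_z^\theta(\sigma_E<\infty)\,dV(z).
\]
\end{theorem}

With no assumption on $\Omega$ we still obtain a local comparison with exponent one, and with it a quantitative form of \cite[Theorem 1.7]{KLL}.

\begin{theorem}\label{thm:polar}
Let $\Omega\subset\C^n$ be any bounded open set. For every compact $L\subset\Omega$ there is $C>0$ such that all Borel sets $E\subset L$ satisfy
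\[
\BT(E,\Omega)\le\sup_{\theta\in\cN_m(\Omega)}\Ct(E,\Omega)\le C\,\BT(E,\Omega).
\]
Moreover, for a Borel set $E\subset\Omega$ the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is $m$-polar, that is, $\BT(E,\Omega)=0$, or equivalently $\Cs(E)=0$.
\item[(ii)] $\mathrm{Cap}_\theta(E)=0$ for all $\theta\in\cM_m^+(\Omega)$.
\item[(iii)] For all $\theta\in\cM_m^+(\Omega)$, we have $P_z^\theta(\sigma_E<\infty)=0$ for $V$-a.e.\ $z$.
\end{itemize}
\end{theorem}

Our third objective is to show that the remaining hypotheses of Theorem \ref{thm:main} cannot be removed. Write $y_j:=\operatorname{Im}z_j$.

\begin{theorem}\label{thm:sharp}
The following statements hold for $2\le m\le n$.
\begin{itemize}
\item[(i)] Let $\Omega$ be the unit ball with $\{y_1=y_2=0\}$ removed. There are $\theta\in\cN_m^+(\Omega)$ and compact sets $K_\eps\subset\Omega$ such that $\BT(K_\eps,\Omega)$ is bounded and $\Ct(K_\eps,\Omega)\to\infty$ as $\eps\to0$.
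\item[(ii)] Given countably many closed positive $(n-1,n-1)$-currents on a nonempty bounded open set $\Omega$, there is a compact set which is not $m$-polar and has zero capacity for each of them.
\item[(iii)] Under the continuum hypothesis, every nonempty bounded open set $\Omega$ contains a set $E$ which is not $m$-polar and satisfies $\Ct(E,\Omega)=0$ for all $\theta\in\cM_m^+(\Omega)$.
\end{itemize}
\end{theorem}

We do not know whether pseudoconvexity is needed in Theorem \ref{thm:hit}.

\subsection*{Organization}
Section 2 collects known facts and proves the easy half of Theorem \ref{thm:main}. Section 3 treats smooth potentials, and Section 4 establishes lower semicontinuity. Theorems \ref{thm:main}--\ref{thm:polar} are proved in Section 5, and Theorem \ref{thm:sharp} in Section 6.

\subsection*{Notations}
Functions are real-valued, $V$ is Lebesgue measure, $dd^c=\frac i\pi\partial\bar\partial$, and $\gamma:=\sup_\Omega|z|^2$. We abbreviate $\cE^\theta(\varphi):=\cE^\theta(\varphi,\varphi)$, and we use the same symbol for the integral when $\varphi$ is smooth up to the boundary. The standard regularization of $u$ at scale $1/k$ is $u^{[k]}$. For $\eta>0$, $\max_\eta$ is a smooth convex nondecreasing function on $\R^2$ which dominates $\max$, commutes with adding constants, and equals $\max(x,y)$ when $|x-y|\ge\eta$. It preserves $m$-subharmonicity and strict $m$-subharmonicity.

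\section{Preliminaries}

In this section, we state the results that will be quoted later and derive a few simple consequences.

\subsection{$m$-subharmonic functions}
Let $\Gamma_m$ be the open G\aa rding cone of real $(1,1)$-forms. A smooth function $u$ is strictly $m$-subharmonic if $dd^cu\in\Gamma_m$. Let $\alpha_1,\dots,\alpha_m\in\Gamma_m$ and $T=\alpha_2\wedge\dots\wedge\alpha_{m-1}\wedge\omega^{n-m}$. By \cite{Ga59,Bl05}, the form $\alpha_1\wedge T$ is positive definite, and G\aa rding's inequality
\[
\alpha_1\wedge\dots\wedge\alpha_m\wedge\omega^{n-m}\ge\prod_j(\alpha_j^m\wedge\omega^{n-m})^{1/m}
\]
holds. Moreover, the polynomial $\beta\mapsto\beta^2\wedge T$ is hyperbolic with respect to $\alpha_1$. Thus $t\mapsto(\beta+t\alpha_1)^2\wedge T$ has real roots for every real $(1,1)$-form $\beta$, which gives the Hodge type inequality
\begin{equation}\label{eq:hodge}
\beta\wedge\alpha_1\wedge T=0\quad\Longrightarrow\quad\beta^2\wedge T\le0.
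\end{equation}

A \emph{regular open set} is a bounded set $D=\{\rho<0\}$, where $\rho$ is smooth and strictly $m$-subharmonic near $\overline D$ and $d\rho\ne0$ on $\partial D$. Its finitely many components are strictly $m$-pseudoconvex domains. Facts (H1)--(H4) below are in \cite{Bl05,Lu12,Lu15,Ng13}, see also \cite[Theorems 5.2 and 5.3]{KLL}. Fact (H5) is due to Li \cite{Li04}.

\begin{itemize}
\item[(H1)] Mixed Hessian products of locally bounded $m$-subharmonic functions are positive, symmetric, and continuous along decreasing sequences. Such sequences converge in $\BT$, and $\BT$ is finite on compact sets.
\item[(H2)] Let $u,v\in SH_m(\Omega)$ be bounded with $\liminf_{z\to\partial\Omega}(u-v)\ge0$. Then $\int_{\{u<v\}}H(v)\le\int_{\{u<v\}}H(u)$. If also $H(u)\le H(v)$, then $v\le u$.
\item[(H3)] Let $D$ be regular. Then $\BT(\cdot,D)$ is outer regular. For Borel $E\Subset D$, the function $h=u^*_{E,D,m}$ tends to $0$ at $\partial D$, equals $-1$ on $E$ outside an $m$-polar set, and satisfies $\int_DH(h)=\BT(E,D)$. If $E$ is compact, then $H(h)$ is carried by $E$.
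\item[(H4)] A set $E\subset\Omega$ is $m$-polar if and only if $E\subset\{p=-\infty\}$ for some negative $p\in SH_m(\Omega)$, and if and only if $u^*_{E,\Omega,m}\equiv0$. For Borel sets this is equivalent to $\BT(E,\Omega)=0$. Countable unions of $m$-polar sets are $m$-polar.
\item[(H5)] If $D$ is regular and $g\in\Ci(\overline D)$ is positive, there is a strictly $m$-subharmonic $W\in\Ci(\overline D)$ with $H(W)=g\,\omega^n$ and $W|_{\partial D}=0$.
\end{itemize}

Suppose that $\Omega$ is $m$-pseudoconvex, with exhaustion function $\psi$. Since $\psi^{[k]}+|z|^2/k$ decreases to $\psi$, Sard's theorem applied to these functions gives regular open sets $D_1\Subset D_2\Subset\cdots$ with union $\Omega$.

\begin{lemma}\label{lem:exh}
Let $\Omega$ be $m$-pseudoconvex, $K\subset\Omega$ be compact, and $h=u^*_{K,\Omega,m}$. Then $H(h)=0$ on $\Omega\setminus K$, and
\[
\lim_{l\to\infty}\BT(K,D_l)=\BT(K,\Omega)=\int_KH(h).
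\]
Moreover, $\BT(\{h<-\eta\},\Omega)\le\eta^{-m}\BT(K,\Omega)$ for all $\eta>0$.
\end{lemma}

\begin{proof}
The functions $h_l=u^*_{K,D_l,m}$ decrease to some $v\in SH_m(\Omega)$ with $h\le v\le0$, and $v=-1$ on $K$ outside an $m$-polar set. With $p$ as in (H4) for this set, $v+\eps p\le h$ for all $\eps>0$. Hence $v=h$. By (H1) and (H3), $H(h)=0$ off $K$ and
\[
\BT(K,\Omega)\le\lim_l\BT(K,D_l)=\lim_l\int_KH(h_l)\le\int_KH(h)\le\BT(K,\Omega).
\]
A compact set $Q\subset\{h<-\eta\}$ lies in $\{h_l<-\eta\}$ for large $l$. If $u\in SH_m(\Omega)$ and $-1\le u\le0$, then $Q\subset\{h_l/\eta<u\}$, so (H2) gives $\int_QH(u)\le\eta^{-m}\BT(K,D_l)$. Letting $l\to\infty$ proves the last assertion.
\end{proof}

\subsection{Dirichlet forms and the capacity $\Ct$}
The next lemma follows from the classical Picone inequality. It sharpens the Poincar\'e type inequality of \cite{Ok82} and \cite[Lemma 3.2]{KLL}, where the constant is $8$.

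\begin{lemma}\label{lem:hardy}
Let $\theta$ have bounded $m$-subharmonic potentials, and let $u\in SH_m(\Omega)$ satisfy $-1\le u\le0$. Then $\int\varphi^2dd^cu\wedge\theta\le\cE^\theta(\varphi)$ for all $\varphi\in\Cc(\Omega)$.
\end{lemma}

\begin{proof}
By regularization we may take $u$ smooth. For $g=\eps-u\in[\eps,1+\eps]$,
\[
\int\frac{\varphi^2}{g}\,dd^cu\wedge\theta
=\int\Big(\frac{2\varphi}g\,d\varphi-\frac{\varphi^2}{g^2}\,dg\Big)\wedge d^cg\wedge\theta\le\cE^\theta(\varphi).
\]
Let $\eps\to0$.
\end{proof}

In particular $\int\varphi^2\omega\wedge\theta\le\gamma\,\cE^\theta(\varphi)$. Consequently, multiplication by a fixed test function is bounded for $\cE^\theta$.

Now let $\theta\in\cM_m^+(\Omega)$. Then $\theta\ge c\,\omega^{n-1}$ for some $c>0$, so $\cE^\theta$ dominates a multiple of the squared $L^2$ norm. We use the following facts.

\begin{itemize}
\item[(D1)] $\cE^\theta$ is closable on $L^2(\Omega)$. Its closure is a regular Dirichlet form, whose domain $\cF^\theta$ is a Hilbert space for $\cE^\theta$. If $f$ is a difference of bounded $m$-subharmonic functions and $\chi\in\Cc(\Omega)$, then $\chi f\in\cF^\theta$, and $\cE^\theta(\chi f,\psi)=-\int\psi\,dd^cf\wedge\theta$ for test functions $\psi$ supported in the interior of $\{\chi=1\}$ \cite[Theorems 3.3 and 3.7]{KLL}.
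\item[(D2)] $\Ct$ is a countably subadditive Choquet capacity, comparable to $\mathrm{Cap}_\theta$. For open $G$ it is the infimum of $\cE^\theta(f)$ over all $f\in\cF^\theta$ with $f\ge1$ a.e.\ on $G$. When finite, it is attained at a function $e_G$ such that $0\le e_G\le1$, $e_G=1$ a.e.\ on $G$, and $\cE^\theta(e_G,F)\ge0$ for all $0\le F\in\cF^\theta$ \cite[Chapter 2]{FOT11}.
\item[(D3)] If $K$ is compact, then $e_G\to P^\theta_\cdot(\sigma_K<\infty)$ in $\cF^\theta$ as the open set $G$ shrinks to $K$. A Borel set $E$ has zero capacity if and only if $P_z^\theta(\sigma_E<\infty)=0$ for a.e.\ $z$ \cite[Sections 2.1, 4.2 and 4.3]{FOT11}.
\end{itemize}

Fix $q=a|z|^2-1$, with $a>0$ so small that $q\le-1/2$ on $\Omega$, and put $u^\eps:=(1-\eps)u+\eps q$. If $u_j\in SH_m(\Omega)$ and $-1\le u_j\le0$, then $u_j^\eps\in SH_m^+(\Omega)$, $-1\le u_j^\eps\le-\eps/2$, and
\begin{equation}\label{eq:pert}
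\theta[u_1^\eps,\dots,u_{m-1}^\eps]\ge(1-\eps)^{m-1}\theta[u_1,\dots,u_{m-1}].
\end{equation}
Hence the two suprema in Theorem \ref{thm:main} coincide. Next, let $u\in SH_m(\Omega)$ with $-1\le u\le0$, and let $K$ be compact. Lemma \ref{lem:hardy} gives
\begin{equation}\label{eq:lowK}
\int_KH(u)\le\mathrm{Cap}^0_{\theta[u,\dots,u]}(K,\Omega).
\end{equation}
Therefore, for every bounded open set $\Omega$ and every Borel set $E\subset\Omega$,
\begin{equation}\label{eq:low}
\BT(E,\Omega)\le\sup_{\theta\in\cN_m(\Omega)}\Ct(E,\Omega).
\end{equation}

\section{Monotonicity of the capacity for smooth potentials}

In this section, we prove $\Ct\le\BT$ when the potentials are smooth.

Let $D=\{w<0\}$ be regular, with strictly $m$-subharmonic defining function $w$. Let $F\subset D$ be the closure of a smoothly bounded open set. For a closed positive definite $(n-1,n-1)$-form $\theta$ that is smooth on $\overline D$, let $c(\theta)$ be the minimum of $\int_Dd\varphi\wedge d^c\varphi\wedge\theta$ over Lipschitz functions with $\varphi=1$ on $F$ and $\varphi=0$ on $\partial D$. By elliptic theory, the minimizer $e$ is smooth on the closure of $D\setminus F$ and satisfies $dd^ce\wedge\theta=0$ there.

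\begin{lemma}[Monotonicity]\label{lem:mono}
Let $u,\tilde u,u_2,\dots,u_{m-1}$ be smooth and strictly $m$-subharmonic on $\overline D$. If $u\le\tilde u$ on $\overline D$ and $u=\tilde u$ near $F$, then
\[
c(\theta[u,u_2,\dots,u_{m-1}])\le c(\theta[\tilde u,u_2,\dots,u_{m-1}]).
\]
\end{lemma}

\begin{proof}
Put $T=dd^cu_2\wedge\dots\wedge dd^cu_{m-1}\wedge\omega^{n-m}$ and $g=\tilde u-u\ge0$. Let $e$ be the minimizer for $dd^c\tilde u\wedge T$. Since $e$ also competes for $dd^cu\wedge T$, it is enough to show that
\[
J:=\int_{D\setminus F}de\wedge d^ce\wedge dd^cg\wedge T\ge0.
\]
We apply Stokes' theorem twice. There is no contribution from $\partial F$, because $g$ vanishes nearby. The first application has no boundary term on $\partial D$, because $e$ is constant there. Thus
\begin{align*}
J&=\int_{D\setminus F}de\wedge d^cg\wedge dd^ce\wedge T
=\int_{D\setminus F}dg\wedge d^ce\wedge dd^ce\wedge T\\
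&=\int_{\partial D}g\,d^ce\wedge dd^ce\wedge T-\int_{D\setminus F}g\,(dd^ce)^2\wedge T.
\end{align*}
We have $dd^ce\wedge dd^c\tilde u\wedge T=0$ on $D\setminus F$, so $(dd^ce)^2\wedge T\le0$ by \eqref{eq:hodge}.

Near $\partial D$ write $e=\lambda w$ with $\lambda$ smooth. The pullback of $d^ce\wedge dd^ce\wedge T$ to $\partial D$ equals that of $\lambda^2d^cw\wedge dd^cw\wedge T$. It is a nonnegative volume form, since $dw\wedge d^cw\wedge dd^cw\wedge T\ge0$. Hence $J\ge0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $u_1,\dots,u_{m-1}$ be smooth and strictly $m$-subharmonic on $\overline D$, with $-1\le u_j<0$, and let $\theta=\theta[u_1,\dots,u_{m-1}]$. Every compact set $K\subset\{w<-1\}$ satisfies
\[
\Ct(K,D)\le\int_D(-w)H(w).
\]
\end{lemma}

\begin{proof}
Choose $F$ to be a neighborhood of $K$ contained in $\{w<-1\}$. For small $\eta$, the function $\tilde u_j=\max_\eta(u_j,w)$ equals $u_j$ near $F$ and equals $w$ near $\partial D$. Put $\tilde\theta=\theta[\tilde u_1,\dots,\tilde u_{m-1}]$. We apply Lemma \ref{lem:mono} to each potential in turn and then test with $\min(-w,1)$. This gives
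\[
\Ct(K,D)\le c(\theta)\le c(\tilde\theta)\le\int_Ddw\wedge d^cw\wedge\tilde\theta=\int_D(-w)\,dd^cw\wedge\tilde\theta.
\]
Replacing the $\tilde u_j$ by $w$, one at a time, can only increase the last integral. Indeed, $\tilde u_j-w$ is nonnegative and compactly supported, so if $T$ denotes the product of the other factors of the current, then
\[
\int_D(-w)\,dd^cw\wedge dd^c(\tilde u_j-w)\wedge T=-\int_D(\tilde u_j-w)(dd^cw)^2\wedge T\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $D$ be regular and $\theta=\theta[u_1,\dots,u_{m-1}]$, where $u_j\in SH_m(D)\cap\Ci(D)$ and $-1\le u_j\le0$. Then $\Ct(K,D)\le\BT(K,D)$ for every compact $K\subset D$.
\end{proposition}

\begin{proof}
By \eqref{eq:pert} we may assume that the $u_j$ are negative and strictly $m$-subharmonic. Let $G\Subset D$ be an open neighborhood of $K$ and $h=u^*_{G,D,m}$, so that $h=-1$ on $G$. Fix $0<\eps<1/3$. By (H3), $\{h<-\eps\}$ lies in a compact set $L\subset D$.

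The functions $h_k=h^{[k]}+|z|^2/k$ decrease to $h$. For large $k$ they are defined near $L$ and satisfy $h_k<-1+\eps$ on $K$. Choose a regular value $-a\in(-2\eps,-\eps)$ of $h_k$, and put
\[
w=\frac{h_k+a}{1-3\eps}.
\]
Then $D'=\{w<0\}\subset L$ is regular, $w<-1$ on $K$, and $-w\le(1-3\eps)^{-1}$. Lemma \ref{lem:energy} yields
\[
\Ct(K,D)\le\Ct(K,D')\le(1-3\eps)^{-m-1}\int_LH(h_k).
\]
By (H1) and (H3), $\limsup_k\int_LH(h_k)\le\int_LH(h)\le\BT(G,D)$. Finally, let $\eps\to0$ and let $G$ shrink to $K$.
\end{proof}

\section{Lower semicontinuity of Dirichlet forms}

In this section, we show that energy bounds for smooth approximating currents pass to the limit current. A test function adapted to one approximating current need not have bounded energy for the limit. We therefore first replace it by a difference of $m$-subharmonic functions, with estimates that do not involve derivatives of the potentials. Throughout, $D=\{\rho<0\}$ is regular.

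\begin{lemma}[Approximation]\label{lem:approx}
Let $U\in\Ci(\overline D)$ be strictly $m$-subharmonic on $\overline D$ with $U|_{\partial D}=0$. Put $\Theta=\theta[U,\dots,U]$ and $\mu=H(U)$. Let $\varphi\in\Cc(D)$ with $0\le\varphi\le1$, and let $0<s<1/2$. Then there is an $m$-subharmonic function $W\in\Ci(\overline D)$ with $2U\le W\le0$ such that $\phi:=(W-U)/s^3$ satisfies
\[
\cE^\Theta(\phi)\le C,\qquad\int_D|\phi-\varphi|\,d\mu\le C\sqrt s.
\]
The constant $C$ depends only on $m$ and on upper bounds for $\sup|U|$, $\mu(D)$ and $\cE^\Theta(\varphi)$.
\end{lemma}

\begin{proof}
Let $\psi\in\Ci(\overline D)$ solve the linear elliptic problem
\[
dd^c\psi\wedge\Theta=f\mu,\qquad f:=\frac{\psi-\varphi}s,\qquad\psi|_{\partial D}=0.
\]
The maximum principle gives $0\le\psi\le1$, so $|f|\le1/s$. Multiplying the equation by $\psi-\varphi$ and integrating, we find $\cE^\Theta(\psi)+s^{-1}\int(\psi-\varphi)^2d\mu=\cE^\Theta(\psi,\varphi)$. Hence
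\begin{equation}\label{eq:res}
\cE^\Theta(\psi)\le\cE^\Theta(\varphi),\qquad\int(\psi-\varphi)^2d\mu\le s\,\cE^\Theta(\varphi).
\end{equation}

Put $t=s^3$, so that $|tf|\le s^2$. By (H5) there is $W$ with
\[
H(W)=(1+tf)^m\mu,\qquad W|_{\partial D}=0.
\]
By (H2), $(1+s^2)U\le W\le(1-s^2)U$, and so $|\phi|\le|U|/s$. G\aa rding's inequality gives $dd^cW\wedge\Theta\ge(1+tf)\mu$, which means $dd^c(\phi-\psi)\wedge\Theta\ge0$. Thus $\phi\le\psi$.

For $0\le j\le m-1$ put $\Theta_j=(dd^cW)^j\wedge(dd^cU)^{m-1-j}\wedge\omega^{n-m}$, and let $S=\sum_j\Theta_j\ge\Theta$. Since $H(W)-H(U)=t\,dd^c\phi\wedge S$, we have
\begin{equation}\label{eq:lin}
dd^c\phi\wedge S=m\,dd^c\psi\wedge\Theta+r\mu,\qquad|r|\le2^mtf^2\le2^ms.
\end{equation}
The functions $U,\phi,\psi$ vanish on $\partial D$, so no boundary terms arise below. Multiplying \eqref{eq:lin} by $-\phi$ gives
\[
\cE^\Theta(\phi)\le\cE^S(\phi)\le m\,\cE^\Theta(\phi)^{1/2}\cE^\Theta(\psi)^{1/2}+2^m\int|U|\,d\mu.
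\]
Together with \eqref{eq:res}, this proves the first estimate.

Multiplying \eqref{eq:lin} by $-U$ gives
\[
\sum_{j=0}^{m-1}\int(-\phi)\,dd^cU\wedge\Theta_j\le m\int(-\psi)\,d\mu+2^ms\int|U|\,d\mu.
\]
Now $dd^cU\wedge\Theta_j=\mu+t\,dd^c\phi\wedge\sum_{i<j}\Theta_i$. Hence the $j$-th term on the left equals $\int(-\phi)\,d\mu+t\sum_{i<j}\cE^{\Theta_i}(\phi)$, which is at least $\int(-\phi)\,d\mu$. It follows that $\int(\psi-\phi)\,d\mu\le Cs$. Since $\phi\le\psi$, the second estimate follows from \eqref{eq:res}.
\end{proof}

The next result is a form of the lower bound in Mosco's convergence of Dirichlet forms \cite{Mo94}. Its last step, which tests against a fixed smooth function, is the usual div--curl argument from homogenization.

\begin{proposition}\label{prop:lsc}
For $1\le j\le m-1$, let $v_{j,k}\in\Ci(\overline D)$ decrease to a bounded function $v_j$ as $k\to\infty$, and put $U_k=\sum_jv_{j,k}$. Assume that there are $\delta>0$ and a compact set $L\subset D$ such that, for all $j$ and $k$,
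\begin{itemize}
\item[(i)] $v_{j,k}=\rho$ outside $L$,
\item[(ii)] $v_{j,k}-\delta|z|^2$ and $v_{j,k}-\delta U_k$ are $m$-subharmonic.
\end{itemize}
Put $\theta_k=\theta[v_{1,k},\dots,v_{m-1,k}]$ and $\theta=\theta[v_1,\dots,v_{m-1}]\in\cM_m^+(D)$. Let $\varphi_k\in\Cc(D)$ satisfy $0\le\varphi_k\le1$ and $\cE^{\theta_k}(\varphi_k)\le c$. Then a subsequence of $(\varphi_k)$ converges weakly in $L^1(D)$ to some $\varphi\in\cF^\theta$ with $\cE^\theta(\varphi)\le c$.
\end{proposition}

\begin{proof}
Put $\Theta_k=\theta[U_k,\dots,U_k]$ and $\mu_k=H(U_k)$. By (ii),
\begin{equation}\label{eq:comp}
\delta^{m-1}\Theta_k\le\theta_k\le\Theta_k,\qquad\mu_k\ge\delta\,\omega\wedge\theta_k\ge\delta^m\omega^n.
\end{equation}
The $U_k$ are uniformly bounded, and $\mu_k(D)$ is independent of $k$ by (i) and Stokes' theorem. Thus Lemma \ref{lem:approx} applies to $U_k$ and $\varphi_k$ with a uniform constant.

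Let $M=4\sum_j\sup|v_j|$ and
\[
\kappa_k=\sup\Big\{\sum_j\int_D(v_{j,k}-v_j)H(v):v\in SH_m(D),\ -M\le v\le0\Big\}.
\]
The functions $v_{j,k}-v_j$ are uniformly bounded, vanish outside $L$, and tend to $0$ in capacity. Hence $\kappa_k\to0$. Choose $s_k\to0$ with $\kappa_k\le s_k^7$. For large $k$, let $W_k$ and $\phi_k$ be given by Lemma \ref{lem:approx} with $s=s_k$. Since $\phi_k$ is smooth and vanishes on $\partial D$, and $\theta$ is smooth near $\partial D$, we have $\phi_k\in\cF^\theta$.

For $\psi\in\Ci(\overline D)$, telescoping and integration by parts give
\begin{equation}\label{eq:tele}
\cE^\theta(\phi_k,\psi)-\cE^{\theta_k}(\phi_k,\psi)=\sum_j\int_D(v_{j,k}-v_j)\,dd^c\phi_k\wedge dd^c\psi\wedge T_{j,k},
\end{equation}
where $T_{j,k}=\bigwedge_{i<j}dd^cv_i\wedge\bigwedge_{i>j}dd^cv_{i,k}\wedge\omega^{n-m}$. The function $v=W_k+U_k+\sum_iv_i$ takes values in $[-M,0]$. Expanding $\phi_k=s_k^{-3}(W_k-U_k)$, we obtain
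\[
|(dd^c\phi_k)^2\wedge T_{j,k}|\le s_k^{-6}H(v),\qquad
|dd^c\phi_k\wedge dd^c\psi\wedge T_{j,k}|\le C_\psi s_k^{-3}H(v).
\]
In the second bound we used that $C_\psi U_k\pm\psi$ is $m$-subharmonic for a constant $C_\psi$ independent of $k$.

Taking $\psi=\phi_k$ in \eqref{eq:tele}, we get $\cE^\theta(\phi_k)\le\cE^{\Theta_k}(\phi_k)+s_k$, which is bounded. After passing to a subsequence, $\phi_k$ converges weakly in $\cF^\theta$, hence weakly in $L^2(D)$, to some $\varphi\in\cF^\theta$. By \eqref{eq:comp}, $\phi_k-\varphi_k\to0$ in $L^1(D)$. So $\varphi_k\to\varphi$ weakly in $L^1(D)$.

Finally, fix $\psi\in\Cc(D)$. The right side of \eqref{eq:tele} tends to $0$, and
\[
|\cE^{\theta_k}(\phi_k-\varphi_k,\psi)|=\Big|\int(\phi_k-\varphi_k)\,dd^c\psi\wedge\theta_k\Big|\le C_\psi\int|\phi_k-\varphi_k|\,d\mu_k\to0.
\]
Since $\theta_k\to\theta$ weakly, we conclude that
\[
\cE^\theta(\varphi,\psi)=\lim_k\cE^{\theta_k}(\varphi_k,\psi)\le\sqrt c\,\lim_k\cE^{\theta_k}(\psi)^{1/2}=\sqrt c\,\cE^\theta(\psi)^{1/2}.
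\]
Test functions are dense in $\cF^\theta$, so $\cE^\theta(\varphi)\le c$.
\end{proof}

\section{The capacity formula and stochastic characterizations}

In this section, we complete the proof of the capacity formula and then derive its applications.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:low}, it remains to prove $\Ct(E,\Omega)\le\BT(E,\Omega)$ for $\theta=\theta[u_1,\dots,u_{m-1}]\in\cN_m(\Omega)$. By \eqref{eq:pert} we may assume that, for some $\delta\in(0,1)$, each $u_j-\delta|z|^2$ is $m$-subharmonic and $-1\le u_j\le-\delta$. By (D2) we may then assume that $E=K$ is compact.

Choose regular open sets $D'\Subset D\Subset\Omega$ and a compact neighborhood $K'\subset D'$ of $K$. Let $N\Subset D$ be an open neighborhood of $\overline{D'}$. After multiplying the defining function $\rho$ of $D$ by a large constant, we have $\rho<-2$ on $N$, and $\rho-\delta|z|^2$ is $m$-subharmonic. Fix $\eps\in(0,1)$, and for large $k$ set
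\[
\hat u_{j,k}={\max}_{\delta/2}(u_j^{[k]},\rho),\qquad
v_{j,k}=(1-\eps)\hat u_{j,k}+\frac\eps{m-1}\sum_i\hat u_{i,k}.
\]
We have $\hat u_{j,k}=u_j^{[k]}$ on $N$, $\hat u_{j,k}=\rho$ on $\{\rho>-\delta/2\}$, and $\sum_jv_{j,k}=\sum_j\hat u_{j,k}$. Hence the $v_{j,k}$ satisfy the hypotheses of Proposition \ref{prop:lsc}, with a possibly smaller $\delta$. Denote the associated currents by $\theta_k$ and their limit by $\hat\theta$. On $N$ we have $-1\le v_{j,k}\le0$ and $\hat\theta\ge(1-\eps)^{m-1}\theta$.

Put $c=\BT(K',D')+\eps$. Proposition \ref{prop:smooth} on $D'$, followed by a smooth truncation, gives $\varphi_k\in\Cc(D')$ with $0\le\varphi_k\le1$, $\varphi_k=1$ on $K'$, and $\cE^{\theta_k}(\varphi_k)\le c$. Proposition \ref{prop:lsc} then gives $\varphi\in\cF^{\hat\theta}$ with $\cE^{\hat\theta}(\varphi)\le c$, $\varphi=1$ a.e.\ on $K'$, and $\varphi=0$ a.e.\ outside $D'$.

Take $\psi_l\in\Cc(D)$ converging to $\varphi$ in $\cF^{\hat\theta}$, and $\chi\in\Cc(N)$ equal to $1$ on $D'$. Then $\chi\psi_l\to\varphi$ in $\cF^{\hat\theta}$, so $(\chi\psi_l)$ is also Cauchy for $\cE^\theta$. It follows that $\varphi\in\cF^\theta$ and $\cE^\theta(\varphi)\le(1-\eps)^{1-m}c$. By (D2),
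\[
\Ct(K,\Omega)\le(1-\eps)^{1-m}\big(\BT(K',D')+\eps\big).
\]
Let $\eps\to0$, let $K'$ shrink to $K$, and let $D'$ exhaust $\Omega$. By (H3) and Lemma \ref{lem:exh}, the right side tends to $\BT(K,\Omega)$. The assertion about the maximizer follows from \eqref{eq:lowK} and Lemma \ref{lem:exh}.
\end{proof}

We next turn to hitting probabilities. The current in the following lemma and inequality \eqref{eq:FO} come from \cite[Theorem 5.2]{FO87} and \cite[Lemma 5.14]{KLL}. The proof in \cite{KLL} uses that the extremal function tends to $0$ at the boundary, which may fail here. We use instead that its sublevel sets have finite Dirichlet capacity.

\begin{lemma}\label{lem:hit}
Let $\Omega$ be $m$-pseudoconvex, $K\subset\Omega$ be compact, and $\delta>0$. Put $h=u^*_{K,\Omega,m}$, $v=h+\delta|z|^2$ and $\theta=\theta[v,\dots,v]$. Then
\[
P_z^\theta(\sigma_K<\infty)\ge-h(z)-(m-1)\delta\gamma\qquad\text{for a.e.\ }z\in\Omega.
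\]
\end{lemma}

\begin{proof}
On $\Omega\setminus K$ we have $H(h)=0$, and therefore
\begin{equation}\label{eq:FO}
dd^ch\wedge\theta=\delta\,\omega\wedge\sum_{j=1}^{m-1}(dd^ch)^j\wedge(dd^cv)^{m-1-j}\wedge\omega^{n-m}\le(m-1)\delta\,\omega\wedge\theta.
\end{equation}
Fix $\eta>0$, and put $f=-h+(m-1)\delta(|z|^2-\gamma)-\eta$ and $A=\{h<-\eta\}$. Then $dd^cf\wedge\theta\ge0$ off $K$, $f\le1$ everywhere, and $f\le0$ off $A$.

The current $\theta$ is a multiple of an element of $\cN_m^+(\Omega)$. So Theorem \ref{thm:main} and Lemma \ref{lem:exh} give $\Ct(A,\Omega)<\infty$. Given $\eps>0$, choose $\psi\in\Cc(\Omega)$ with $\cE^\theta(e_A-\psi)<\eps$. Put $L=\operatorname{supp}\psi$ and $O=A\setminus L$. Since $e_A-\psi=1$ a.e.\ on the open set $O$, we have $\cE^\theta(e_O)<\eps$. Note also that $f\le e_O$ a.e.\ outside $L$.

Let $G\Subset\Omega$ be an open neighborhood of $K$. Take $\chi\in\Cc(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $L$, and put
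\[
g=\chi f-e_G-e_O\in\cF^\theta,\qquad F=\max(g,0).
\]
Then $F$ vanishes a.e.\ outside the compact set $L\setminus G$. By the Markov property and a cutoff, $F$ is a weak limit in $\cF^\theta$ of nonnegative test functions supported in the interior of $\{\chi=1\}$ and away from $K$. Hence $\cE^\theta(\chi f,F)\le0$ by (D1). Using the Markov property again and (D2), we get
\[
\cE^\theta(F)\le\cE^\theta(g,F)\le\cE^\theta(\chi f,F)\le0.
\]
Thus $F=0$, and $f\le e_G+e_O$ a.e.\ on $\Omega$. As $\eps\to0$, we have $e_O\to0$ in $L^2(\Omega)$. Now let $G$ shrink to $K$, apply (D3), and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
On every bounded open set, $\Cs$ is a Choquet capacity, and $\int_\Omega P_z^\theta(\sigma_E<\infty)\,dV\le\Cs(E)$ for all Borel sets $E$ and all $\theta\in\cM_m^+(\Omega)$ \cite[Proposition 2.8 and Lemma 5.13]{KLL}. Conversely, integrating the inequality of Lemma \ref{lem:hit} and letting $\delta\to0$ shows that the supremum is at least $\Cs(K)$ for each compact $K\subset E$. Capacitability completes the proof.
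\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
The left inequality is \eqref{eq:low}. For the right one we may take $\theta\in\cN_m^+(\Omega)$. By a finite covering and subadditivity, we may assume that $E\subset B(a,r)$, where $B:=B(a,2r)\Subset\Omega$. Theorem \ref{thm:main} on $B$ gives
\[
\Ct(E,\Omega)\le\Ct(E,B)\le\BT(E,B).
\]
Let $u\in SH_m(B)$ with $-1\le u\le0$, and put $\rho=|z-a|^2/r^2-2$. The function $\max(u,\rho)$, extended by $\rho$ outside $B$, is $m$-subharmonic on $\Omega$. It equals $u$ on $B(a,r)$ and has oscillation at most $(\operatorname{diam}\Omega/r)^2$. Hence $\BT(E,B)\le(\operatorname{diam}\Omega/r)^{2m}\BT(E,\Omega)$, as required.

The conditions in (i) are equivalent by (H4). Every element of $\cM_m^+(\Omega)$ is a multiple of an element of $\cN_m^+(\Omega)$. So (i)$\Leftrightarrow$(ii) follows from the inequalities just proved and countable subadditivity. Finally, (ii)$\Leftrightarrow$(iii) is (D3).
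\end{proof}

\section{Necessity of the hypotheses}

In this section, we prove Theorem \ref{thm:sharp}. All three examples use the real subspaces on which $(y_1,y_2)$ is constant. Such subspaces are polar for the Laplacian, but they are not $m$-polar when $m\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $B$ be the unit ball and $S=\{y_1=y_2=0\}$. For $0<\eps<1/4$ put
\[
K_\eps=\{|z|\le1/2,\ y_1=0,\ y_2=\eps\}.
\]
For constant forms $\alpha_j\in\Gamma_m$, the operator $u\mapsto dd^cu\wedge\alpha_1\wedge\dots\wedge\alpha_{m-1}\wedge\omega^{n-m}$ is the Laplacian in suitable linear coordinates. A real subspace of codimension two is removable for its bounded subsolutions. Hence bounded $m$-subharmonic functions on $\Omega=B\setminus S$ extend to $B$ with the same bounds, and
\[
\BT(K_\eps,\Omega)\le\BT(\{|z|\le1/2\},B)<\infty.
\]

Take $u_1=(|y_1|+|z|^2)/2-1$ and $u_j=|z|^2-1$ for $j\ge2$. The resulting current $\theta\in\cN_m^+(\Omega)$ dominates $\frac12dd^c|y_1|\wedge\omega^{n-2}$. Thus, for some $c>0$,
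\[
\cE^\theta(\varphi)\ge c\int_{\{y_1=0\}}\Big|\frac{\partial\varphi}{\partial y_2}\Big|^2,\qquad\varphi\in\Cc(\Omega).
\]
If $\varphi\ge1$ on $K_\eps$, then $\varphi$ changes by at least $1$ along each segment of length $\eps$ joining $K_\eps$ to $S$ in the $y_2$ direction. The Cauchy--Schwarz inequality gives $\Ct(K_\eps,\Omega)\ge c'/\eps$ with $c'>0$ independent of $\eps$.
\end{proof}

For the other two parts, fix a closed cube $Q'\times Q''\subset\Omega$. Here $Q'$ is a square in the variables $y'=(y_1,y_2)$, and $Q''$ is a cube in the remaining real variables. For $b\in Q'$ put $S_b=\{b\}\times Q''$.

\begin{lemma}\label{lem:slab}
No $S_b$ is $m$-polar. However, for every closed positive $(n-1,n-1)$-current $\theta$ on $\Omega$, we have $\Ct(S_b,\Omega)=0$ for almost every $b\in Q'$.
\end{lemma}

\begin{proof}
The function $v=|y_1-b_1|+|y_2-b_2|+|z|^2$ is bounded and plurisubharmonic on $\Omega$, and
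\[
H(v)\ge dd^c|y_1-b_1|\wedge dd^c|y_2-b_2|\wedge\omega^{n-2}.
\]
The right side is a positive multiple of Lebesgue measure on $\{y'=b\}$. Hence $\BT(S_b,\Omega)>0$.

Let $\xi\in\Cc(\Omega)$ equal $1$ on the cube, and let $\tau\in\Cc(\R^2)$ satisfy $\tau(0)=1$. Testing with $\xi(z)\tau(y'-b)$ and applying Fubini's theorem, we get
\[
\int_{Q'}\Ct(S_b,\Omega)\,db\le C_\xi\int_{\operatorname{supp}\xi}\theta\wedge\omega\cdot\int_{\R^2}(\tau^2+|\nabla\tau|^2).
\]
The integrand on the left is upper semicontinuous, hence measurable. The last factor can be made arbitrarily small, since points are polar in the plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii) and (iii)]
For (ii), apply Lemma \ref{lem:slab} to each current, and take $S_b$ with $b$ outside the union of the exceptional sets.

For (iii) we use a construction of Luzin type. Given $\theta\in\cM_m^+(\Omega)$, choose a dense sequence $(b_i)$ in $Q'$ with $\Ct(S_{b_i},\Omega)=0$. By outer regularity and compactness, $b_i$ has relatively open neighborhoods $\Delta_{i,l}\subset Q'$ with $\Ct(\Delta_{i,l}\times Q'',\Omega)<2^{-i-l}$. Then $A_\theta=\bigcap_l\bigcup_i\Delta_{i,l}$ is a dense $G_\delta$ subset of $Q'$, and $\Ct(A_\theta\times Q'',\Omega)=0$.

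By the continuum hypothesis, we can enumerate $\cM_m^+(\Omega)=\{\theta_\alpha\}$ and $SH_m(\Omega)=\{p_\alpha\}$ by the countable ordinals. For each such ordinal $\beta$, Baire's theorem gives a point $b\in\bigcap_{\alpha\le\beta}A_{\theta_\alpha}$. Since $S_b$ is not $m$-polar, there is $z_\beta\in S_b$ with $p_\beta(z_\beta)>-\infty$. Let $E$ be the set of all the points $z_\beta$.

No function in $SH_m(\Omega)$ is identically $-\infty$ on $E$, so $E$ is not $m$-polar by (H4). On the other hand, for each $\alpha$, all but countably many points of $E$ lie in $A_{\theta_\alpha}\times Q''$. Points have zero capacity by Theorem \ref{thm:polar}. Hence $\mathrm{Cap}^0_{\theta_\alpha}(E,\Omega)=0$.
\end{proof}

\end{document}
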